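\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Cs}{C^{\mathtt{s}}}
\newcommand{\Cw}{C^{\mathtt{w}}}
\newcommand{\Rom}{R_{\mathrm{om}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Binary Delayed-Adversary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a jammer who may flip a $p$-fraction of $n$ transmitted bits, but who sees each bit only after a delay $\Delta$. For erasures, one bit of delay is known to reduce such a jammer to random noise. We prove that bit flips behave in the opposite way. With $\Delta=1$, the strong capacity (the capacity under exponentially small error) \emph{equals} the capacity with no delay, and every code of larger rate has error probability at least $n^{-o(1)}$. For every fixed $\Delta\ge1$, the strong capacity is positive exactly when $p<\frac12-\frac1{4\Delta}$. For deterministic codes and delay $dn$, the capacity is positive exactly when $d>4p-1$, and equals $1-H(p)$ exactly when $d\ge2p$. Between these thresholds we give bounds that coincide if the Gilbert--Varshamov bound is tight.
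\end{abstract}

\section{Introduction}

Alice sends a message to Bob as a word of $n$ bits. A jammer, Calvin, knows their code and may flip up to $pn$ of the bits. How much Alice can send depends on what Calvin has seen when he acts. If he sees nothing, the capacity is $1-H(p)$, as for random noise. If he is \emph{omniscient} and sees the whole word in advance, the capacity is a long-standing open problem.

Langberg, Jaggi and Dey~\cite{ljd} studied the \emph{causal} jammer, who decides whether to flip $x_i$ after seeing $x_1,\dots,x_i$. They showed that he prevents all communication once $p\ge1/4$. The causal capacity was later determined in~\cite{djls13,cjl}. Paper~\cite{ljd} ends by asking what happens when Calvin's observations are \emph{delayed}. The question is natural, since a physical jammer needs time to react.

The known attacks on probabilistic encoders depend on seeing the current bit. Calvin chooses a false codeword $\mathbf x'$, and flips with probability $1/2$ each bit on which the true codeword differs from it. With a delay he cannot be sure where these bits are. Alice can also use private randomness to make each bit unpredictable, to a degree that depends on all her earlier bits. For erasures this is decisive: one bit of delay raises the capacity from $1-2p$ to the random-noise value $1-p$~\cite{djls16}.

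Our main result is that for bit flips one bit of delay does not raise the strong capacity at all. We give an attack in which Calvin never learns the current bit, and which nevertheless costs no more than the causal attack. We then find the zero-rate threshold for every fixed delay. Finally we treat deterministic codes under the linear delay proposed in~\cite{ljd}.

\section{Model}

Throughout, $0<p<1/2$, $\log$ is binary, and $H$ is the binary entropy function. We write $[k]=\{1,\dots,k\}$, $a^+=\max\{a,0\}$, $x^i=(x_1,\dots,x_i)$, and $d_H$ for Hamming distance. Bits take the values $\pm1$. Quantities proportional to $n$ are rounded to integers without comment.

\noindent{\bf Alice:} The message $M$ is uniform on $[2^{Rn}]$, where $R$ is the \emph{rate}. A \emph{probabilistic} encoder draws the codeword $X\in\{\pm1\}^n$ from a distribution depending on $M$. A \emph{deterministic} encoder has one codeword per message. The encoder is public. Alice's random choices are known to neither Bob nor Calvin.

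\noindent{\bf Calvin/Channel:} The output is $Y_i=X_ie_i$, where Calvin chooses $e_i\in\{\pm1\}$ subject to two constraints.

\noindent\emph{Delay constraint:} $e_i$ is a function of $X^{i-\Delta}$ and of Calvin's private randomness. The causal jammer has $\Delta=0$.

\noindent\emph{Power constraint:} at most $pn$ of the $e_i$ equal $-1$. In every attack below, Calvin stops flipping when this budget is exhausted.

\noindent{\bf Bob:} Bob maps $Y$, possibly at random, to an estimate of $M$.

\noindent{\bf Code parameters:} The \emph{error probability} of a code is the probability that Bob's estimate is wrong, maximized over Calvin's strategies. As in~\cite{ljd}, the \emph{weak capacity} $\Cw$ is the supremum of rates at which it can be made to tend to $0$. The \emph{strong capacity} $\Cs\le\Cw$ is the supremum of rates at which it can be made $e^{-\Omega(n)}$.

\section{Related work and our results}

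For $\Delta\ge1$ put $\tau_\Delta=\frac12-\frac1{4\Delta}$ and
\begin{equation}
U_\Delta(p)=\min\Big\{\lambda(1-H(\alpha)):\ \lambda\in[0,1],\ \alpha\in[0,\tfrac12],\ \lambda\alpha+(1-\lambda)\tau_\Delta\le p\Big\}.
\label{eq:U}
\end{equation}
The capacity for $\Delta=0$ is $U_1(p)$. The upper bound is the ``babble-and-push'' attack of Dey, Jaggi, Langberg and Sarwate~\cite{djls13}, which refines~\cite{ljd}. The lower bound is due to Chen, Jaggi and Langberg~\cite{cjl}. The function $U_1$ equals $1-H(p)$ up to $p\approx0.08$ and then falls linearly to $0$ at $p=1/4$.

For delay $dn$ with any $d>0$, probabilistic encoders achieve $1-H(p)$~\cite{djls10}. It is remarked in~\cite{cjl} that polylogarithmic delay suffices for this. For erasures with $\Delta=1$, probabilistic encoders achieve $1-p$ with superpolynomially small error, whereas deterministic encoders cannot exceed $1-2p$~\cite{djls16}. See~\cite{survey} for a survey. We know of no published capacity formula for bit flips with a constant positive delay.

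\begin{theorem}[One bit of delay]
\label{thm:one}
For probabilistic codes and $\Delta=1$, $\Cs=U_1(p)$.

Moreover, for every fixed $\Delta\ge1$ and $R>U_\Delta(p)$ there is a constant $c$ such that, for large $n$, every code of rate $R$ has error probability at least $\exp(-c(\log\log n)^4)$.
\end{theorem}

Thus the capacity for $\Delta=1$ is still $U_1(p)$ if we only ask for error $n^{-a}$ with some $a>0$.

\begin{theorem}[Constant delay]
\label{thm:const}
For probabilistic codes and fixed $\Delta\ge1$, $\Cs>0$ if and only if $p<\frac12-\frac1{4\Delta}$.
\end{theorem}

In both theorems the attacks do not use knowledge of the message. The codes work for every message, even if Calvin is told which one is sent.

For the third result, let $\Rom(\delta)$ be the limit superior, as $m\to\infty$, of the largest rate of a binary code of length $m$ and minimum distance greater than $\delta m$. The Gilbert--Varshamov bound states that $\Rom\ge1-H$ on $[0,\frac12]$. Given $d$, put $s=4p-2d$, and for a function $\rho$ on $[0,\frac12]$ put
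\[
\Phi[\rho]=\inf\Big\{(1-s)(1-H(\alpha))+s\rho(\delta):\ \alpha,\delta\in[0,\tfrac12],\ (1-s)\alpha+s\delta/2<p\Big\}.
\]

\begin{theorem}[Deterministic encoder, linear delay]
\label{thm:det}
For deterministic codes and $\Delta=dn$ with $0<d<1$:
\begin{itemize}
\item[(a)] if $d\ge2p$, then $\Cs=\Cw=1-H(p)$;
\item[(b)] if $d\le4p-1$, then $\Cs=\Cw=0$;
\item[(c)] otherwise, $0<\Phi[1-H]\le\Cs\le\Cw\le\Phi[\Rom]<1-H(p)$.
\end{itemize}
\end{theorem}

In case (c) the channel behaves like a random-noise channel of length $(1-s)n$ followed by an omniscient channel of length $sn$, with a shared budget.

The results have three limitations. Theorems~\ref{thm:one} and~\ref{thm:const} do not determine the weak capacity, for which the error may vanish arbitrarily slowly. For $\Delta\ge2$ we determine the threshold but not the whole function $\Cs$. The bounds of Theorem~\ref{thm:det}(c) are known to meet only if the Gilbert--Varshamov bound is tight.

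\subsection{Outline of proof techniques}

The attack of Theorem~\ref{thm:one} begins as in~\cite{djls13}. Calvin adds random noise to a prefix and draws a false prefix from Bob's posterior distribution. He must then make the output equally consistent with both continuations. Let $\Delta=1$. Calvin does not know the next true bit, but he knows its conditional mean $b$, and also the conditional mean $b'$ of the next false bit. If $|b|\ge|b'|$, flipping blindly with probability $(1-b'/b)/2$ turns the first law into the second. If $|b|<|b'|$ he does nothing, and the cost is paid in the scenario where the false word is the true one. Two difficulties arise.

First, the two words become dependent, and Alice's later biases may exploit this. The Plotkin argument of~\cite{ljd} needs independent words. We therefore realize all these pairwise couplings at once, using one Markov chain indexed by the magnitude of the bias. Given the chains, the two words are again independent and identically distributed.

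Second, the Plotkin argument bounds only the \emph{sum} of the costs in the two scenarios, while the budget applies to each. We find an event of probability $n^{-o(1)}$ on which each cost is close to its mean. The two means are equal by symmetry. This step plays the role that Koml\'os's theorem~\cite{komlos} plays for omniscient jammers in~\cite{wbbj}. We prove it by an energy increment in the spirit of~\cite{fk}.

The code for Theorem~\ref{thm:one} is that of~\cite{cjl}. The code for Theorem~\ref{thm:const} takes from~\cite{djls16} the ideas of message-dependent, geometrically spaced noise levels and of decoding by pairwise contests. Its new feature is that single bits and parities of several bits use the levels in opposite orders, so Calvin must pay in both scenarios. In Theorem~\ref{thm:det}, either the message is revealed late and its last part can be attacked, or it is revealed early and Calvin is omniscient on a suffix.

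\section{Proof of Theorem~\ref{thm:one}}

We begin with the lemma that balances the two costs.

\begin{lemma}
\label{lem:loc}
Let $F$ be a random unit vector in a Euclidean space, defined on a finite probability space, and let $\sigma>0$. There is an event $B$ with $\Pr[B]\ge e^{-4/\sigma^2}$ such that $\mathrm{Var}(\langle F,v\rangle\mid B)\le\sigma\|v\|^2$ for every vector $v$.
\end{lemma}

\begin{IEEEproof}
Write $\mu_B=\E[F\mid B]$. Among events of positive probability, let $B$ maximize
\[
\Psi(B)=\|\mu_B\|^2+\tfrac{\sigma^2}{4}\ln\Pr[B].
\]
Comparison with the whole space gives $\Psi(B)\ge0$, so $\Pr[B]\ge e^{-4/\sigma^2}$.

Suppose that for some unit vector $v$ the variable $V=\langle F-\mu_B,v\rangle$ has $\E[V^2\mid B]>\sigma$. As $|V|\le2$, we get $\E[|V|\mid B]>\sigma/2$. Split $B$ into $B_+$, where $V>0$, and $B_-$, where $V\le0$. Their conditional probabilities $\pi_\pm$ are positive, and
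\[
\sum_\pm\pi_\pm\|\mu_{B_\pm}\|^2-\|\mu_B\|^2=\sum_\pm\pi_\pm\|\mu_{B_\pm}-\mu_B\|^2\ge\big(\E[|V|\mid B]\big)^2>\sigma^2/4 .
\]
Also $\sum_\pm\pi_\pm\ln\Pr[B_\pm]\ge\ln\Pr[B]-\ln2$. Hence $\sum_\pm\pi_\pm\Psi(B_\pm)>\Psi(B)$, a contradiction.
\end{IEEEproof}

\subsection{Calvin's attack}

Fix $\Delta\ge1$ and $R>U_\Delta(p)$. Constants below depend only on $p,R,\Delta$, and $n$ is large. By perturbing a minimizer in~\eqref{eq:U}, choose $\lambda,\alpha$, $\gamma>0$ and $\eta\in(0,1)$ with
\[
\lambda(1-H(\alpha))=R-3\gamma,\qquad\lambda\alpha+(1-\lambda)\tau_\Delta\le p-6\eta .
\]
If $I(M;X)\le(R-\gamma)n$, Fano's inequality gives constant error even without jamming. So assume $I(M;X)>(R-\gamma)n$, and put $\kappa=\gamma\eta/2$.

\begin{claim}
\label{cl:babble}
There are $\ell\le n$ and probabilities $\alpha_1,\dots,\alpha_\ell$ with
\[
\textstyle\sum_i\alpha_i+\tau_\Delta(n-\ell)\le(p-5\eta)n
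\]
such that flipping each bit $i\le\ell$ independently with probability $\alpha_i$ gives $I(M;X^\ell\mid Y^\ell)\ge\kappa n$.
\end{claim}

\begin{IEEEproof}
If $I(M;X^{\lambda n})\ge(R-2\gamma)n$, take $\ell=\lambda n$ and $\alpha_i=\alpha$. Then $I(M;Y^\ell)\le\ell(1-H(\alpha))$, so $I(M;X^\ell\mid Y^\ell)=I(M;X^\ell)-I(M;Y^\ell)\ge\gamma n$.

Otherwise $I(M;X\mid X^{\lambda n})\ge\gamma n$. Cut $(\lambda n,n]$ into at most $2/\eta$ intervals of length at most $\eta n$. By the chain rule one of them, $(a,\ell]$, has $I(M;X^\ell\mid X^a)\ge\kappa n$. Take $\alpha_i=0$ for $i\le a$ and $\alpha_i=1/2$ for $a<i\le\ell$.
\end{IEEEproof}

Divide the positions after $\ell$ into $N=\lfloor(n-\ell)/\Delta\rfloor$ consecutive \emph{blocks} of length $\Delta$, with fewer than $\Delta$ positions left at the end. The last position of a block is its \emph{pivot}. At a pivot, Calvin has seen everything before the current block. The \emph{bias} of a pivot is the conditional mean of its bit given everything transmitted before its block.

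We first remove very small biases. Change the law of $X$ by making a pivot uniform whenever its bias has magnitude below $n^{-2}$. Keep the conditional law of the rest of the block given the pivot and the past, that of the leftover bits given the past, and that of $M$ given $X$. This preserves the support of $(M,X)$ and changes its law by at most $1/n$ in total variation. We analyze the modified law and subtract $1/n$ from the error at the end.

For a bias $b\ne0$, let $\hat b$ be the largest power of $1-\eta$ not exceeding $|b|$. Put $\hat0=0$ and $\sgn(0)=1$. Then $\hat b$ takes $O(\log n)$ values. Label these values in increasing order by binary strings of length $L=O(\log\log n)$.

Let $z(a)$, $0<a\le1$, be the $\pm1$-valued process with $z(1)=1$ that changes sign at the points of a Poisson process of rate $1/2$ in the variable $\ln(1/a)$. Let $z(0)$ be an independent uniform sign. For $0\le a'\le a\le1$,
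\begin{equation}
\E z(a)=a,\qquad z(a)z(a')\text{ is independent of }z(a),\qquad\E\,z(a)z(a')=a'/a\ \text{ if }a>0 .
\label{eq:z}
\end{equation}
Let $z_1,\dots,z_N$ be independent copies of $z$. They are only evaluated on a fixed finite set of points, so all probability spaces below are finite.

Consider the following experiment. It produces an output $Y$ and two transmissions $W=(M,X)$ and $W'=(M',X')$.
\begin{enumerate}
\item Draw $(X^\ell,Y^\ell)$ as in Claim~\ref{cl:babble}. Let $X'^\ell$ be a conditionally independent copy of $X^\ell$ given $Y^\ell$.
\item For $j=1,\dots,N$, let $b_j$ and $b'_j$ be the biases of pivot $j$ given the pasts of $X$ and $X'$ respectively. Set the pivots of $X$ and $X'$ to
\[
\xi_j=\sgn(b_j)z_j(|b_j|),\qquad\xi'_j=\sgn(b'_j)z_j(|b'_j|).
\]
Complete each of the two blocks from its conditional law, using independent randomness.
\item Complete the leftover positions in the same way. Draw $M$ given $X$ and $M'$ given $X'$, independently.
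\item Put $\hat\xi_j=\sgn(b_j)z_j(\hat b_j)$ and $\hat\xi'_j=\sgn(b'_j)z_j(\hat b'_j)$. At pivot $j$, let $Y$ equal $\hat\xi_j$ if $\hat b_j<\hat b'_j$, and $\hat\xi'_j$ if $\hat b'_j<\hat b_j$. In case of equality choose between them by a fair coin. At all other positions after $\ell$, let $Y$ be an independent fair coin.
\end{enumerate}
The experiment is symmetric in $W$ and $W'$. Moreover, given $\Theta=(Y^\ell,z_1,\dots,z_N)$, the transmissions $W$ and $W'$ are independent and identically distributed. Indeed, each is the same function of $\Theta$, its own prefix and its own private randomness.

\begin{claim}
\label{cl:legal}
Ignoring the power constraint, Calvin has a strategy of delay $\Delta$ under which $(M,X,Y)$ has the same law as in the experiment.
\end{claim}

\begin{IEEEproof}
Let $\cF_j$ denote the values of $X,X',Y$ up to the end of block $j$, with $\cF_0$ covering the first $\ell$ positions. In the experiment, the flip at pivot $j$ is
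\[
\pm\,z_j(|b_j|)\,z_j(\min\{\hat b_j,\hat b'_j\}),
\]
where the sign is determined by $\cF_{j-1}$ and the tie-breaking coin. By~\eqref{eq:z}, given $\cF_{j-1}$ this flip is independent of $\xi_j$. So three objects are independent given $\cF_{j-1}$: block $j$ of $X$, the flip at the pivot, and the other flips in the block. The first has the law prescribed by the past of $X$, and the last are fair coins.

Calvin flips the prefix as in Claim~\ref{cl:babble}, and uses fair coins at all later positions other than pivots. On reaching pivot $j$ he knows $X$ and $Y$ through block $j-1$. He extends a private simulation of $X'$ through block $j-1$, using the experiment's conditional law given these values and the part of $X'$ already simulated. He now holds $\cF_{j-1}$, and draws the pivot flip from its conditional law given $\cF_{j-1}$.

By the independence above and induction on $j$, the triple $(X,X',Y)$ has the law of the experiment. In both settings $M$ is conditionally independent of everything else given $X$.
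\end{IEEEproof}

Let $\cE$ be the event that $M\ne M'$, $d_H(X,Y)\le pn$ and $d_H(X',Y)\le pn$. On $\cE$ the power constraint does not interfere, and Bob's estimate differs from at least one of $M,M'$. By symmetry, the error probability of the original code is at least
\begin{equation}
\tfrac12\Pr[\cE]-\tfrac1n .
\label{eq:err}
\end{equation}

It remains to bound $\Pr[\cE]$. Let $P$ denote the original, unmodified law, and put $\iota=\log\frac{P(M\mid X^\ell)}{P(M\mid Y^\ell)}$. Let $G$ be the event that
\[
\iota\ge\kappa n/2,\qquad d_H(X^\ell,Y^\ell)\le\textstyle\sum_i\alpha_i+\eta n,\qquad|\{j:\xi_j\ne\hat\xi_j\}|\le\eta n .
\]
It is determined by $(W,\Theta)$.

\begin{claim}
\label{cl:good}
Let $c_0=\kappa/(8R)$. With probability at least $c_0$ over $\Theta$, we have $\Pr[G\mid\Theta]\ge c_0$. For every $\Theta$ and every message $m$, $\Pr[G,\,M=m\mid\Theta]\le2^{-\kappa n/2}$.
\end{claim}

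\begin{IEEEproof}
Under $P$ we have $\E\iota=I(M;X^\ell\mid Y^\ell)\ge\kappa n$. Also $\iota\le-\log P(M\mid Y^\ell)$, and the right side exceeds $Rn+t$ with probability at most $2^{-t}$. So $\E(\iota-Rn)^+\le2$, and
\[
\kappa n\le\kappa n/2+Rn\,P[\iota\ge\kappa n/2]+2 .
\]
Thus the first condition in $G$ has probability at least $\kappa/(2R)-o(1)$ under either law. The second fails with probability $o(1)$ by Hoeffding's inequality. By~\eqref{eq:z}, $\xi_j\ne\hat\xi_j$ has probability at most $\eta/2$ given the past, so the third fails with probability $o(1)$ by Azuma's inequality. Hence $\Pr[G]\ge2c_0$, which gives the first assertion.

Given $\Theta$, the prefix $X^\ell$ has law $P(\cdot\mid Y^\ell)$, so $P(m\mid X^\ell)$ has mean $P(m\mid Y^\ell)$. If this mean is zero, $M=m$ cannot occur. Otherwise, Markov's inequality shows that $P(m\mid X^\ell)\ge2^{\kappa n/2}P(m\mid Y^\ell)$ has probability at most $2^{-\kappa n/2}$. This event contains $G\cap\{M=m\}$.
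\end{IEEEproof}

Averaged over the tie-breaking coins, the number of pivots at which $Y$ differs from $\hat\xi_j$ is
\[
D(W,W')=\sum_{j=1}^N\mathbf 1[\hat\xi_j\ne\hat\xi'_j]\Big(\mathbf 1[\hat b_j>\hat b'_j]+\tfrac12\mathbf 1[\hat b_j=\hat b'_j]\Big).
\]

\begin{claim}
\label{cl:bal}
Let $\sigma=(\eta/9L)^2$ and fix $\Theta$ with $\Pr[G\mid\Theta]\ge c_0$. There is a set $B$ of values of $W$, all satisfying $G$, with $\Pr[W\in B\mid\Theta]\ge c_0e^{-4/\sigma^2}$ and
\[
\Pr\big[D(W,W')>N/4+\eta n\ \big|\ \Theta,\ W\in B,\ W'\in B\big]\le1/9 .
\]
\end{claim}

\begin{IEEEproof}
If $N=0$, take $B=G$. Otherwise consider the Euclidean space with coordinates $(j,\zeta,v)$, where $j\in[N]$, $\zeta=\pm1$, and $v$ is a binary string of length between $1$ and $L$. Let $F(W)$ have entry $(NL)^{-1/2}$ at $(j,\zeta,v)$ if $\zeta=\hat\xi_j$ and $v$ is a prefix of the label of $\hat b_j$. Its other entries are $0$, so it is a unit vector.

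Let $O_1$ be the $0/1$ matrix with ones at the positions $\big((j,\zeta,v1),(j,-\zeta,v0)\big)$ for $0\le|v|<L$. Let $O_2$ have ones at $\big((j,\zeta,v),(j,-\zeta,v)\big)$ for $|v|=L$. Each has at most one nonzero entry in any row or column, so $O=O_1+\frac12O_2$ has operator norm at most $3/2$. Two labels are ordered by the first bit at which they differ. Therefore, with $F=F(W)$ and $F'=F(W')$,
\[
D(W,W')=NL\,\langle F,OF'\rangle .
\]

Apply Lemma~\ref{lem:loc} to $F$ under the law of $W$ given $\Theta$ and $G$, obtaining $B$. Condition on $W,W'\in B$. They remain independent and identically distributed. With $\mu=\E F$,
\[
\langle F,OF'\rangle-\langle\mu,O\mu\rangle=\langle F-\mu,OF'\rangle+\langle O^{T}\mu,F'-\mu\rangle .
\]
Each term on the right has mean $0$ and second moment at most $9\sigma/4$. So $D(W,W')$ has standard deviation at most $3\sqrt\sigma NL=\eta N/3$.

Finally, $D(W,W')+D(W',W)$ counts the $j$ with $\hat\xi_j\ne\hat\xi'_j$. Two independent, identically distributed bits differ with probability at most $1/2$. By symmetry $\E D(W,W')\le N/4$, and Chebyshev's inequality completes the proof.
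\end{IEEEproof}

Fix $\Theta$ as in Claim~\ref{cl:bal} and condition on $W,W'\in B$. Note that $4/\sigma^2=O((\log\log n)^4)$. By Claim~\ref{cl:good}, $M=M'$ has probability at most $2^{-\kappa n/2}e^{4/\sigma^2}/c_0=o(1)$. With probability at least $7/9$, both $D(W,W')$ and $D(W',W)$ are at most $N/4+\eta n$. In that case the mean of $d_H(X,Y)$ over the coins of step 4 is at most
\[
\Big(\sum_i\alpha_i+\eta n\Big)+\frac{n-\ell-N}2+\eta n+\Big(\frac N4+\eta n\Big)
\le\sum_i\alpha_i+\tau_\Delta(n-\ell)+3\eta n+1\le(p-2\eta)n+1 .
\]
The four terms account for the prefix, the later positions that are not pivots, the pivots with $\xi_j\ne\hat\xi_j$, and $D$. The same bound holds for $X'$. The coins are independent of $(\Theta,W,W')$, so by Hoeffding's inequality both distances are at most $pn$ except with probability $o(1)$.

Thus $\cE$ has conditional probability at least $1/2$, and
\[
\Pr[\cE]\ge\tfrac12c_0^3e^{-8/\sigma^2}=\exp(-O((\log\log n)^4)).
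\]
This is much larger than $1/n$. By~\eqref{eq:err} the second part of the theorem follows, and with it $\Cs\le U_\Delta(p)$.

\subsection{A matching code}

The lower bound $\Cs\ge U_1(p)$ holds already for $\Delta=0$, by the construction of~\cite{cjl}. We include a short analysis of that construction to make the exponential error bound explicit.

Let $0<R<R'<U_1(p)$. By compactness there is $\e>0$ such that, for $\lambda\in[0,1]$ and $\alpha\in[0,\frac12]$,
\begin{equation}
\lambda(1-H(\alpha))\le R'\quad\Longrightarrow\quad\lambda\alpha+(1-\lambda)/4\ge p+2\e .
\label{eq:traj}
\end{equation}
Let $K=\lceil1/\e\rceil$, $\theta=1/K$ and $S=\theta\min\{\e^2,(R'-R)/2\}$. The codeword consists of $K$ chunks $f_k(m,r_k)\in\{\pm1\}^{\theta n}$, where Alice draws $r_1,\dots,r_K$ independently and uniformly from $[2^{Sn}]$. The entries of the tables $f_k$ are chosen independently and uniformly, and are then fixed.

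Let $t$ range over the multiples of $\theta$ in $[R',1]$, and define $\beta_t\le1/2$ by $t(1-H(\beta_t))=R'$. Let $\mathcal L_t$ be the set of messages having a codeword whose first $tn$ bits are within distance $t\beta_tn$ of $y^{tn}$. Call $r$ \emph{bad} for $(k,m,m')$, where $m\ne m'$, if $f_k(m,r)$ is within relative distance $\frac12-2\e$ of $f_k(m',r')$ for some $r'$. With probability $1-o(1)$ the tables have two properties.
\begin{itemize}
\item $|\mathcal L_t|<L_0=\lceil4/(R'-R)\rceil$ for all $t$ and $y$. Indeed, messages fall in $\mathcal L_t$ independently, each with probability at most $2^{(KS-R')n}$. So a given pair $(t,y)$ fails with probability at most $2^{-2n}$.
\item Every triple $(k,m,m')$ has fewer than $n$ bad values. Indeed, given $f_k(m',\cdot)$, values are bad independently, each with probability at most $2^{Sn}e^{-8\e^2\theta n}\le2^{-Sn}$. So a given triple fails with probability at most $1/n!$.
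\end{itemize}

Bob tries the values of $t$ in increasing order. He outputs the first message he finds in $\mathcal L_t$ that has a codeword whose last $(1-t)n$ bits are within distance $((1-t)/4-\e)n$ of those of $y$.

Let $w_tn$ be the number of flips in the first $tn$ positions, and let $t^*$ be the first $t$ with $w_t\le t\beta_t$. It exists because $\beta_1>p$. For every $t\le t^*$ that Bob tries,
\[
w_t+(1-t)/4\ge p+\e .
\]
For the first $t$, this follows from~\eqref{eq:traj} at $(t-\theta,0)$. For later $t$, it follows from~\eqref{eq:traj} at $(t-\theta,\beta_{t-\theta})$, since $w_t>(t-\theta)\beta_{t-\theta}$. Hence the suffix contains at most $((1-t)/4-\e)n$ flips, and the true message $m$ passes Bob's test at $t^*$.

If some $m'\ne m$ passes at $t\le t^*$, the triangle inequality shows that $r_k$ is bad for $(k,m,m')$ for some chunk $k$ after time $tn$. But $\mathcal L_t$ is independent of such $r_k$. So the error probability is at most $K^2L_0n2^{-Sn}$. \hfill$\blacksquare$

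\section{Proof of Theorem~\ref{thm:const}}

If $p\ge\tau_\Delta$, then $U_\Delta(p)=0$, and Theorem~\ref{thm:one} gives $\Cs=0$. Let $p<\tau_\Delta$, that is, $2p\Delta<\Delta-\frac12$. Choose an integer $J>2$ large and $\rho\in(0,1)$ small so that
\[
c_1=(1-2/J)(\Delta-\tfrac12-2^\Delta\rho)-2p\Delta>0 .
\]
For $x\in\{\pm1\}^\Delta$ and $A\subseteq[\Delta]$ write $x_A=\prod_{i\in A}x_i$. For $k\in[J]$ put $g_k=2^{-\Delta}\rho^k$, $h_k=2^{-\Delta}\rho^{J-k}$, and
\[
P_k(x)=2^{-\Delta}\Big(1+g_k\sum_{i}x_i+h_k\sum_{|A|\ge2}x_A\Big).
\]
This is a probability distribution on $\{\pm1\}^\Delta$. Under it $\E x_i=g_k$, and $\E x_A=h_k$ for $|A|\ge2$. For $k<k'$ define the \emph{score}
\[
T_{k,k'}(y)=\frac1{g_k}\sum_iy_i-\frac1{h_{k'}}\sum_{|A|\ge2}(-1)^{|A|}y_A-\frac12 ,
\]
and put $T_{k',k}=-T_{k,k'}$ and $T_{k,k}=0$.

\begin{claim}
\label{cl:score}
Let $k\ne k'$ and $x\sim P_k$. Let $y_i=x_ie_i$ for a fixed pattern $e$ with $w$ flips. Then $\E\,T_{k,k'}(y)\ge\Delta-\frac12-2^\Delta\rho-2w$.
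\end{claim}

\begin{IEEEproof}
We have $\sum_ie_i=\Delta-2w$. If $k<k'$, then $h_k\le\rho h_{k'}$, so $\E\,T_{k,k'}\ge\sum_ie_i-2^\Delta\rho-\frac12$. If $k>k'$, then $g_k\le\rho g_{k'}$, so
\[
\E\,T_{k,k'}=-\E\,T_{k',k}\ge\sum_{|A|\ge2}(-1)^{|A|}e_A-\Delta\rho+\tfrac12 .
\]
Expanding $\prod_i(1-e_i)\ge0$ shows that the last sum is at least $\sum_ie_i-1$.
\end{IEEEproof}

Let $N=n/\Delta$. Assign to each message $m$ a word $(k_1(m),\dots,k_N(m))\in[J]^N$, so that any two words agree in at most $2N/J$ places. By Hoeffding's inequality and a union bound, random words do this when $R>0$ is small enough. Alice draws the $j$th block of her codeword from $P_{k_j(m)}$, independently for each $j$. Bob receives blocks $y_{(1)},\dots,y_{(N)}$ and outputs a message $m$ such that
\[
\sum_{j}T_{k_j(m),k_j(m')}(y_{(j)})>0\quad\text{for all }m'\ne m .
\]
By antisymmetry there is at most one such message.

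Suppose $m$ is sent, and fix $m'\ne m$. Because of the delay, Calvin's flips in block $j$ depend only on earlier blocks and on his own randomness. So Claim~\ref{cl:score} applies to each block given the past. The conditional means of the $N$ scores therefore always add up to at least
\[
(1-2/J)N(\Delta-\tfrac12-2^\Delta\rho)-2pn=c_1N .
\]
The scores are bounded by a constant. By Azuma's inequality, their sum is nonpositive with probability at most $2^{-c_2n}$, where $c_2>0$ does not depend on $R$. For $R<c_2$, a union bound over $m'$ gives exponentially small error. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:det}}

Calvin can simulate a binary symmetric channel with any crossover probability below $p$, so $\Cw\le1-H(p)$. A longer delay can only help Alice, so we may assume $d\le2p$. Then $s\ge0$. Put
\[
t_0=1-d-s=1+d-4p,\qquad\text{and note that}\qquad d/2+s/4=p .
\]

\subsection{Calvin's attack}

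Let $d<2p$. Take $R>0$ in case (b), and $R>\Phi[\Rom]$ in case (c). We show that the error probability is bounded away from $0$. Let $K$ be a large constant, $\theta=1/K$ and $K_0=8K(K+1)$.

The \emph{$t$-class} of a message is the set of messages whose codewords share its first $tn$ bits. Its \emph{revealing time} is the least $t\in\{\theta,2\theta,\dots,1\}$ at which its class has fewer than $K_0$ members, or $\infty$ if there is no such $t$. Some revealing time $t$ is shared by a set $B$ containing at least a $1/(K+1)$ fraction of the messages. If $t=\infty$, each of these messages shares its codeword with another, and the error is constant without jamming. So let $t\le1$. Then $|B|\le K_02^{tn}$, and hence $t\ge R-o(1)$.

After position $(t+d)n$, Calvin knows the $t$-class of $M$. He guesses a uniformly random member of it. If $M\in B$, the guess is right with probability at least $1/K_0$.

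\begin{claim}
\label{cl:late}
If $t\ge t_0+4\theta$, the error probability is bounded away from $0$.
\end{claim}

\begin{IEEEproof}
Let the \emph{tail} be the last $vn$ positions, where $v=(1-t-d)^+$. Calvin leaves the first $(t-\theta)n$ bits alone, and flips each later bit before the tail by a fair coin. He draws $M'$ uniformly from the members of $B$ in the $(t-\theta)$-class of $M$. On the tail, he flips by a fair coin each position where the codewords of his guess and of $M'$ differ. (If the tail is empty, $M'$ is used only in the analysis.)

Call a $(t-\theta)$-class \emph{heavy} if it has at least $K_0/(2K+2)=4K$ members of $B$. Every $(t-\theta)$-class that meets $B$ has at least $K_0$ messages. So the members of $B$ outside heavy classes form at most a $1/(2K+2)$ fraction of all messages. Thus, with probability at least $1/(2K+2)$, $M$ lies in $B$ and in a heavy class.

Given this event and the class, $M$ and $M'$ are independent and identically distributed. Their tails have mean distance at most $vn/2$. By Markov's inequality, this distance is at most $(v+\theta)n/2$ with probability at least $\theta/2$. Also $M=M'$ has probability at most $\theta/4$. So with probability at least $\theta/4$ the messages are distinct and their tails are this close.

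For such a pair, when the guess is right and the budget is ignored, the law of $Y$ is symmetric in $M$ and $M'$. The mean distance of $Y$ from either codeword is at most $(q(t)+3\theta/4)n$, where
\[
q(t)=\tfrac12\min\{d,1-t\}+\tfrac14(1-t-d)^+ .
\]
We have $q(t_0)=p$, and $q$ has slope at most $-1/4$ on $(-\infty,1]$. So $q(t)\le p-\theta$, and both distances are at most $pn$ with probability $1-o(1)$. The error probability is therefore at least $\frac1{2K+2}\cdot\frac\theta4\cdot\frac1{K_0}\cdot(\frac12-o(1))$.
\end{IEEEproof}

In case (b) we have $t_0\le0$, so Claim~\ref{cl:late} applies as soon as $\theta<R/5$. This proves (b). In case (c) one possibility remains.

\begin{claim}
If $t<t_0+4\theta$, the error probability is bounded away from $0$.
\end{claim}

\begin{IEEEproof}
Let $\ell=(1-s+4\theta)n$, which exceeds $(t+d)n$. Since $R>\Phi[\Rom]$, there are $\alpha,\delta\in[0,\frac12]$ such that, for $K$ and then $n$ large enough,
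\[
\ell<n,\qquad\alpha\ell+s\delta n/2+1\le pn,\qquad\ell(1-H(\alpha))+s\Rom(\delta)n\le(R-\theta)n .
\]
Calvin flips a uniformly random set of exactly $\alpha\ell$ of the first $\ell$ positions. For $y\in\{\pm1\}^\ell$, let $\mathcal L(y)$ be the set of members of $B$ whose first $\ell$ bits are at distance exactly $\alpha\ell$ from $y$. Given $M\in B$ and $Y^\ell=y$, the message is uniform on $\mathcal L(y)$.

In each $\mathcal L(y)$, fix a maximal matching among the pairs whose last $n-\ell$ bits are within distance $\delta sn$. For each matched pair fix a midpoint of these two suffixes. The unmatched suffixes form a code of length at most $sn$ and distance greater than $\delta sn$. So, given $M\in B$, the probability that $M$ is unmatched in $\mathcal L(Y^\ell)$ is at most
\[
\frac{2^\ell\,2^{(s\Rom(\delta)+o(1))n}}{|B|\binom{\ell}{\alpha\ell}}\le2^{-(\theta-o(1))n}.
\]
Calvin computes $Y^\ell$ from his guess and his own flips. If his guess is matched, he applies the flips that take its suffix to the chosen midpoint. This is within his budget. Given $Y^\ell$, the two members of a pair produce the same output whenever they are guessed correctly. The error probability is thus at least $\frac1{K+1}\cdot\frac1{K_0}\cdot(\frac12-o(1))$.
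\end{IEEEproof}

Hence $\Cw\le\Phi[\Rom]$ in case (c). Take $\delta=\min\{2p,\frac12\}$ and let $\alpha$ increase to $p$. The Elias--Bassalygo and Plotkin bounds~\cite{vl} give
\[
\Rom(\delta)\le1-H\big(\tfrac12(1-\sqrt{1-2\delta})\big)<1-H(p).
\]
Since $s>0$, it follows that $\Phi[\Rom]<1-H(p)$.

\subsection{A code}

In cases (a) and (c) we have $t_0>0$. For $s'\in[0,1)$ put
\[
\phi(s')=\min\Big\{(1-s')(1-H(\alpha))+s'(1-H(\delta)):\ \alpha,\delta\in[0,\tfrac12],\ (1-s')\alpha+s'\delta/2\le p\Big\}.
\]
Then $\phi(s)$ equals $1-H(p)$ in case (a), and $\Phi[1-H]$ in case (c). It is positive, because $\alpha=\delta=\frac12$ is feasible only when $d\le4p-1$.

Let $R<\phi(s)$. By compactness there is $s'>s$ with $R<\phi(s')$ and $t=1-d-s'>0$. We claim that there is $\e>0$ such that
\begin{equation}
d(1-H(\alpha_2))+s'(1-H(\delta))-\big(R-t(1-H(\alpha_1))\big)^+\ge4\e
\label{eq:gap}
\end{equation}
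whenever $\alpha_1,\alpha_2,\delta\in[0,\frac12]$ and $t\alpha_1+d\alpha_2+s'\delta/2\le p$. By compactness it suffices to see that the left side is positive. If the subtracted term is nonzero, this follows from $R<\phi(s')$ and the concavity of $H$. If it is zero, this follows from $d/2+s'/4>p$.

A message is a pair $(m,r)\in[2^{Rn}]\times[2^{\e n}]$. Its codeword consists of a \emph{head} of length $tn$ depending only on $m$, then a \emph{middle} of length $dn$ and a \emph{tail} of length $s'n$, both depending on $(m,r)$. All these words are chosen independently and uniformly, and are then fixed. The head and the middle form the \emph{front}. Among the codewords within distance $pn$ of $y$, Bob chooses one that is closest to $y$ on the front.

By the Chernoff bound and a union bound, we may fix the heads so that every ball of radius $a$ contains the heads of at most
\[
3n\,2^{(R-t(1-H(\alpha_1)))^+n}
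\]
values of $m$, where $\alpha_1=\min\{a/(tn),\frac12\}$.

Fix $m$ and a flip pattern $e$ on the front. For $(m',r')\ne(m,r)$, let $D'$ be the distance between the front of $(m',r')$ and the front of $(m,r)$ corrupted by $e$. Say that $(m',r')$ \emph{threatens} $r$ if the two tails are within distance $2(pn-D')$. If Bob outputs $(m',r')$ when $(m,r)$ is sent and $e$ is applied, then $(m',r')$ threatens $r$. Indeed, $e$ then has at least $D'$ flips, so both tails are within $pn-D'$ of the received tail.

\begin{claim}
With probability $1-o(1)$ over the code, for every $m$ and $e$, at most $2n$ values of $r$ are threatened.
\end{claim}

\begin{IEEEproof}
Fix the codeword of $(m',r')$, and let $a$ be the distance of its head from the corrupted head of $m$. Consider the event, over the middle and tail of $(m,r)$, that $D'=a+b$ and $(m',r')$ threatens $r$. It requires $a+b\le pn$. Its probability is at most $2^{-[d(1-H(\alpha_2))+s'(1-H(\delta))]n}$, where
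\[
\alpha_2=\min\Big\{\frac b{dn},\frac12\Big\},\qquad\delta=\min\Big\{\frac{2(pn-a-b)}{s'n},\frac12\Big\}.
\]
These parameters satisfy the constraint of~\eqref{eq:gap}. Summing over $a,b,m',r'$ gives at most $3n(n+1)^22^{\e n-4\e n}\le2^{-2\e n}$.

Reveal all codewords with $m'\ne m$, and then those of $(m,r)$ in increasing order of $r$. Given the past, each $r$ is threatened by an already revealed codeword with probability at most $2^{-2\e n}$. So this happens for $n$ or more values of $r$ with probability at most $(2^{\e n}2^{-2\e n})^n=2^{-\e n^2}$. The same holds in decreasing order, and every threatened $r$ is counted in at least one of the two orders. A union bound over the at most $2^{2n}$ pairs $(m,e)$ completes the proof.
\end{IEEEproof}

Because of the delay, Calvin's flips on the front depend only on the head and on his own randomness. They are therefore independent of $r$ given $m$. So the error probability is at most $2n2^{-\e n}$, and $\Cs\ge\phi(s)$. \hfill$\blacksquare$

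\section{Conclusions}

If the error probability must decay at least polynomially, a bit-flipping jammer gains nothing in capacity from seeing the current bit. Longer constant delays do weaken him, and move the zero-rate threshold to $\frac12-\frac1{4\Delta}$. Against deterministic codes he is reduced to random noise only when the delay reaches $2pn$.

This work does not settle the strong capacity for $\Delta\ge2$ below the threshold, and we do not expect $U_\Delta$ to be tight there. Nor does it settle the weak capacity under constant delay. Our lower bound on the error tends to zero because Alice may use an unbounded number of bias scales. If the nonzero biases of her encoder are bounded away from zero, then $L$ is constant and the same proof gives a constant error probability.

\end{document}
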